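# The dimension of the post-critical set of θ-recurrent unimodal maps, for all angles and all critical orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdanov and Bufetov proved that the post-critical set of a θ-recurrent unimodal map with a quadratic critical point has Hausdorff dimension zero when the partial quotients $a_n$ of θ are bounded or, for quadratic polynomials, grow very slowly. They asked for the optimal condition. We find it for $C^2$ maps of every critical order $\ell>1$. Up to constants independent of θ, the Hausdorff dimension is
$$\max(\ell-2,0)\,\liminf_{n\to\infty}\frac{\log q_n}{a_1+\dots+a_n}.$$
The packing and upper box dimensions obey the same formula with $\limsup$. In particular, in the quadratic case all these dimensions vanish for every θ.

## 1. Introduction

### 1.1. Setting

Let $\theta=[a_1,a_2,\dots]\in(3/5,2/3)$ be irrational, so that $a_1=a_2=a_3=1$. Put
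$$q_0=q_1=1,\qquad q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad s_n=a_1+\dots+a_n .$$
Every integer $k\ge0$ has a unique Ostrowski expansion $k=\sum_{n\ge1}\gamma_nq_n$, in which $0\le\gamma_n\le a_{n+1}$, and $\gamma_{n-1}=0$ whenever $\gamma_n=a_{n+1}$.

We consider maps $f:[-1,1]\to[-1,1]$ of the form
$$f(x)=F(|x|^\ell),\qquad \ell>1,\quad F\in C^2[0,1],\quad F'>0,\quad F(1)=1. \tag{1.1}$$
Fix $B$ such that $1+1/B\le\ell\le B$ and $|F''/F'|\le B$. No assumption is made on the Schwarzian derivative.

The form (1.1) is only a normalization. Suppose a unimodal map sends $\pm1$ to $1$, is $C^2$ with nonzero derivative off its turning point, and equals $\psi(|\varphi|^\ell)$ near that point for $C^2$ diffeomorphisms $\varphi,\psi$. Choose a coordinate in which $\varphi=\mathrm{id}$ near $0$. Then conjugate by $(x-\iota(x))/2$, where $\iota$ exchanges points with the same image. The result has the form (1.1).

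Write $x_k=f^k(0)$, and let $K$ be the closure of $\{x_k:k\ge0\}$. Put $\sigma_m=-1$ for $m\equiv0,1\pmod4$ and $\sigma_m=1$ otherwise, so that $\sigma_{m+2}=-\sigma_m$.

**Definition.** The map $f$ has *type θ* if, for every $k\ge1$ with lowest nonzero digit $\gamma_m$,
$$\operatorname{sign}x_k=\sigma_m\ \text{ if }\gamma_m=1,\qquad \operatorname{sign}x_k=-\sigma_m\ \text{ if }\gamma_m\ge2. \tag{1.2}$$

Every θ-recurrent map in the sense of Bogdanov and Bufetov has type θ [BB, Theorem 2.4], and (1.2) is the only combinatorial property we use. This kneading sequence is realized for every θ [BB, Theorem 1.1]. By fullness of $C^1$ unimodal families [dMvS, Chapter II], it is then realized in each family $1-t+t|x|^\ell$, $0<t\le 2$. The choice $a_n\equiv1$ gives the Fibonacci maps. Unimodal maps whose post-critical dynamics factors onto a rotation were also studied by Bruin, Keller and St. Pierre [BKS].

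### 1.2. Previous results

Lyubich and Milnor [LM] proved that $\dim_HK=0$ for Fibonacci maps with $\ell=2$. The best results I know for general θ are those of Bogdanov and Bufetov [BB, Theorems 1.2 and 1.3]. For $\ell=2$ they prove $\dim_HK=0$ in two cases:

* θ is of bounded type;
* $f$ is a quadratic polynomial, and the indices $N_k$ of the record partial quotients eventually satisfy $N_{k+1}-N_k>2^{(5+\tau)a_{N_{k+1}}}$ for some $\tau>0$.

These conditions force $a_n=O(\log n)$, so they cover a set of angles of measure zero. Remark 1.4 of [BB] asks for the optimal condition.

There are several related results. Fibonacci maps with $\ell>2$ have bounded geometry (Keller and Nowicki [KN]). Non-renormalizable $C^3$ maps with $\ell\le2$ have decay of geometry in the principal nest (Shen [S]). Olivares-Vinales and Yoo [OY] recently proved $\dim_HK=0$ for tent maps in a different family of Fibonacci-like combinatorics. A transition at exponent $2$ is also known for circle maps with a flat interval [GJSTV].

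### 1.3. New results

Put $t_+=\max(t,0)$ and
$$\underline h(\theta)=\liminf_{n\to\infty}\frac{\log q_n}{s_n},\qquad \overline h(\theta)=\limsup_{n\to\infty}\frac{\log q_n}{s_n}.$$
In all statements, $f$ is a map (1.1) of type θ.

**Theorem A.** There is a constant $C$, depending only on $B$, such that
$$C^{-1}(\ell-2)_+\,\underline h(\theta)\le\dim_HK\le\underline{\dim}_{\rm box}K\le C(\ell-2)_+\,\underline h(\theta),$$
$$C^{-1}(\ell-2)_+\,\overline h(\theta)\le\dim_PK\le\overline{\dim}_{\rm box}K\le C(\ell-2)_+\,\overline h(\theta).$$

**Corollary B.**

1. If $1<\ell\le2$, then $K$ has Hausdorff, packing and box dimension zero for every θ.
2. If $\ell>2$, then $\dim_HK=0$ if and only if $\sup_n s_n/n=\infty$.
3. If $\ell>2$, then the packing and upper box dimensions vanish if and only if $s_n/n\to\infty$. This holds for almost every θ.

Part 1 answers the question of [BB]: no condition is needed. Part 2 shows that "non-flat" in [BB, Theorem 1.2] cannot include $\ell>2$; the proof there concerns $\ell=2$. For $\ell>2$, taking $a_n=n^2$ on a very sparse set of indices and $a_n=1$ elsewhere gives $\dim_HK=0<\dim_PK$. Theorem A also shows that for Fibonacci maps with $B$ fixed, the dimension tends to zero linearly as $\ell\downarrow2$.

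For $\ell\le 2$ we prove more than dimension zero. Let $N(\varepsilon)$ be the least number of intervals of length $\varepsilon$ needed to cover $K$.

**Theorem C.** There is $C=C(B,\ell)$ such that, for all sufficiently small $\varepsilon$,
$$\log N(\varepsilon)\le C\sqrt{\log(1/\varepsilon)}\quad(\ell=2),\qquad \log N(\varepsilon)\le C\big(\log\log(1/\varepsilon)\big)^2\quad(\ell<2).$$
Both orders are sharp. The first is attained for every θ of bounded type, and the second for $a_n=2^n$ $(n\ge4)$.

These results follow from one scaling law, valid for all θ and $\ell$. Put $d_n=|x_{q_n}|$ and $r_n=|x_{a_{n+2}q_{n+1}}|$.

**Theorem D.** There is $C=C(B)$ such that, for all large $n$,
$$C^{-1}s_n\le\log\frac{d_{n-1}d_n}{r_n^{\ell}}\le Cs_n .$$

The covers of $K$ and the chain-rule recursion used below come from [LM] and [BB]. There the recursion is exploited after the geometry is known to be degenerate. We show instead that, after an explicit correction, it is monotone with no smallness assumption, and that it gains a factor exponential in $a_{n+1}$ at each step. Obtaining such growth by real cross-ratio estimates is in the spirit of [KN] and [S]. The shortest-interval argument in Section 3 is classical; see [LM] and [dMvS].

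**Conventions.** The constants $c,C,\lambda,\omega,\kappa,\alpha,\beta$, and those implied by $\lesssim$, $\asymp$ and "bounded", depend only on $B$. The values of $c$ and $C$ may change between occurrences. The threshold in "for large $n$" may depend on $f$. When $n$ is fixed we write $a=a_{n+1}$. For a set $E$ put $E^*=\{|y|:y\in E\}$, so that $f(E^*)=f(E)$. Since $F(0)=x_1<0$, we have $F'\asymp1$.

## 2. Combinatorics

The integers below $q_n$ are those whose digits vanish from index $n$ on. Suppose $k$ has no nonzero digit below index $n$, and let $0\le j<q_n$, with $j<q_{n-1}$ if $\gamma_n(k)=a_{n+1}$. Then the expansion of $k+j$ is obtained by juxtaposing those of $j$ and $k$. We use this repeatedly.

For $n\ge1$ put
$$d_{n,i}=|x_{iq_n}|\quad(1\le i\le a),\qquad d_{n,0}=r_n,\qquad z_n=d_{n,a-1}.$$
Thus $d_{n,1}=d_n$ and $d_{n,a}=r_{n-1}$.

For $x>0$ let $\tau(x)$ be the least $j\ge1$ with $0\in f^j[0,x]$. This function is non-increasing. If $x=|x_k|$, then $\tau(x)$ is the first $j$ for which $x_j$ and $x_{k+j}$ have opposite signs, and $f^j$ is monotone on $[0,x]$ exactly when $j\le\tau(x)$. By (1.2),
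$$\tau(d_{n,i})=q_n\qquad(0\le i<a). \tag{2.1}$$
The map $G_n=-\sigma_nf^{q_n}$ satisfies
$$G_n(0)=-d_n,\qquad G_n(r_n)=d_{n+2},\qquad G_n(d_{n,i})=d_{n,i+1}\quad(1\le i<a). \tag{2.2}$$
It is therefore increasing on $[0,\max_{i<a}d_{n,i}]$. For $n\ge2$ we have
$$r_n=d_{n,0}<d_{n,1}<\dots<d_{n,a}=r_{n-1}. \tag{2.3}$$
Indeed, the last inequality follows from (2.1). The others follow in descending order by pulling back with $G_n$. For the first one, when $a\ge2$, we use $d_{n+2}<d_{n,2}$, which holds because $\tau(d_{n+2})\ge q_{n+1}>q_n\ge\tau(d_{n,2})$.

The *pieces of level $n$* are the intervals
$$J^n_j=f^j[0,z_n],\qquad1\le j\le q_n .$$
Their endpoints lie in $K$. Only the last piece contains $0$, and for $n\ge2$,
$$\{0,x_{aq_n}\}\subset J^n_{q_n}\subset[-r_{n-1},r_{n-1}],\qquad\text{so}\quad|J^n_{q_n}|\asymp r_{n-1}. \tag{2.4}$$

For $1\le i\le a$ put $A_{n,i}=(J^{n+1}_{iq_n})^*$. These intervals do not contain $0$, and $z_{n+1}<r_n$. Hence (2.2) gives, inductively,
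$$A_{n,1}=-G_n[0,z_{n+1}],\qquad A_{n,i+1}=G_n(A_{n,i}),\qquad A_{n,i}=[b_{n,i},d_{n,i}] \tag{2.5}$$
for some $b_{n,i}>0$. For $n\ge2$ we also have
$$G_{n-1}(z_n)=-b_{n-1,1},\qquad G_{n-1}(A_{n,a})=\pm J^{n+1}_{q_{n+1}}\subset[-r_n,r_n]. \tag{2.6}$$

**Lemma 2.1.**

(a) We have $b_{1,1}>r_2$, and $b_{n,i}>d_{n,i-1}$ for $n\ge2$ and $1\le i\le a$.

(b) If the lowest nonzero digit of $k$ is $\gamma_m=i$, then $|x_k|\in A_{m,i}$.

(c) Let $n\ge3$. If $k$ has a nonzero digit below index $n$, then $|x_k|>r_{n-1}$. If $1\le k<q_{n+1}$, then $|x_k|\ge d_n$.

(d) For $n\ge3$, the pieces of level $n$ are pairwise disjoint.

*Proof.* (a) Let $m=q_4-2$, so that $r_2=|x_m|$ and $b_{1,1}=|x_{m+1}|$. By (1.2), $x_{m+1},x_{m+2},x_{m+3}<0<x_{m+4}$. Since $f(x)$ increases with $|x|$, the inequality $x_{m+4}>x_{m+3}$ gives successively $x_{m+3}<x_{m+2}$, then $x_{m+2}>x_{m+1}$, then $|x_{m+1}|>|x_m|$.

Now let $n\ge2$ and assume $b_{n-1,1}>r_n$. Since $G_{n-1}$ increases on $[0,r_{n-1}]$, (2.6) gives $b_{n,a}>z_n$. If $1\le i<a$ and $b_{n,i+1}>d_{n,i}$, then $G_n(b_{n,i})>d_{n,i}\ge G_n(d_{n,i-1})$, so $b_{n,i}>d_{n,i-1}$. In particular $b_{n,1}>r_n>r_{n+1}$, which continues the induction.

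(b) We induct on the number of nonzero digits. Write $k=iq_m+k'$. Then $k'$ has no nonzero digit below index $m+1$, and $\gamma_{m+1}(k')<a_{m+2}$. By induction and (2.3), $|x_{k'}|\le z_{m+1}$. Hence $x_k\in J^{m+1}_{iq_m}$.

(c) The first claim follows from (a), (b) and (2.3). The only integers $1\le k<q_{n+1}$ to which it does not apply are the $iq_n$, and this gives the second claim.

(d) For $j<q_n$, both endpoints of $J^n_j$ have indices with a nonzero digit below $n$. Since $0\notin J^n_j$, part (c) and (2.4) show that $J^n_j$ misses $J^n_{q_n}$. Any intersection of two pieces would iterate to such an intersection. ∎

By (1.2), no $x_k$ equals $\pm1$. By (b), $|x_k|\le\max(|x_1|,|x_2|)$. So all pieces lie in a fixed compact subinterval of $(-1,1)$.

Let $n\ge3$. The *children* of $J=J^n_j$ are
$$P_0=J^{n+2}_{a_{n+2}q_{n+1}+j},\qquad P_i=J^{n+1}_{(i-1)q_n+j}\quad(1\le i\le a).$$
They are the $f^j$-images of $A_{n+1,a_{n+2}}$, $[0,z_{n+1}]$, $A_{n,1},\dots,A_{n,a-1}$, which are disjoint subintervals of $[0,z_n]$. So the children are disjoint subintervals of $J$, and
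$$f^{q_n-j}P_0=J^{n+2}_{q_{n+2}},\qquad f^{q_n-j}P_1=\sigma_nA_{n,1},\qquad f^{q_n-j}P_i=-\sigma_nA_{n,i}\quad(i\ge2). \tag{2.7}$$

Let $\mathcal C_n$ consist of all pieces of level $n$ together with the pieces $J^{n+1}_{aq_n+j}$, $1\le j\le q_{n-1}$. It has at most $2q_n$ members. Replacing each level-$n$ piece of $\mathcal C_n$ by its children yields exactly $\mathcal C_{n+1}$.

**Lemma 2.2.** Let $n\ge3$. Each $m\ge1$ can be assigned to a member of $\mathcal C_n$ containing $x_m$, in such a way that distinct integers assigned to the same member differ by at least $q_n$. In particular, $\mathcal C_n$ covers $K$.

*Proof.* Write $m-1=k+(j-1)$, where $j-1$ collects the digits below index $n$. If $\gamma_n(k)<a$, then $|x_k|\le z_n$ by Lemma 2.1(b), and we assign $m$ to $J^n_j$. If $\gamma_n(k)=a$, then $j\le q_{n-1}$ and $|x_k|\in A_{n,a}$, and we assign $m$ to $J^{n+1}_{aq_n+j}$.

In the first case, each of $k+1,\dots,k+q_n-1$ has a nonzero digit below index $n$, which gives the spacing. In the second case, apply the same observation to $k-aq_n$. ∎

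**Lemma 2.3.** For $n\ge5$, the map $f^{q_n-1}$ sends an open interval containing $J^n_1$ diffeomorphically onto $(-d_{n-2},d_{n-2})$.

*Proof.* Let $H\supset J^n_1$ be the maximal interval of monotonicity of $f^{q_n-1}$. Its image contains $0$, so it suffices to show that each endpoint $y$ of $H$ has an image of modulus at least $d_{n-2}$. This is clear if $y=\pm1$.

Otherwise $f^{m-1}(y)=0$ for some $1\le m<q_n$. Put $j=q_n-m$. The image of $y$ is $x_j$, and $f^j$ is monotone on $[0,|x_m|]$. By Lemma 2.1(c), $|x_m|\ge d_{n-1}>r_{n-1}$, so $j\le q_{n-1}$.

If $j=q_{n-1}$, then $m=(a_n-1)q_{n-1}+q_{n-2}$ has a nonzero digit below index $n-1$. Then $|x_m|>r_{n-2}$, so $j\le q_{n-2}$, a contradiction. Hence $j<q_{n-1}$, and $|x_j|\ge d_{n-2}$. ∎

For $r_{n-1}<R\le d_{n-2}$, let $T^n_j(R)\supset J^n_j$ be the interval that $f^{q_n-j}$ maps diffeomorphically onto $(-R,R)$. By Lemma 2.3 there is also a point $\xi_n(R)$ such that $G_n$ increases on $[0,\xi_n(R)]$ from $-d_n$ to $R$. Since $G_n(z_n)\le r_{n-1}$ and $\tau(r_{n-1})<q_n$,
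$$z_n<\xi_n(R)<r_{n-1}. \tag{2.8}$$
We write $G_n(x)=\Phi_n(x^\ell)$, where $\Phi_n=-\sigma_nf^{q_n-1}\circ F$.

Put $R_n=d_{n-1}$ if $a_n\ge2$, and $R_n=d_{n-2}$ if $a_n=1$. This choice keeps the overlap bounded however large $a_n$ is.

**Lemma 2.4.** For $n\ge5$, no point lies in more than $32$ of the intervals $T^n_j(R_n)$, $1\le j\le q_n$.

*Proof.* Suppose $1\le k<2q_n$ and $|x_k|<R_n$. By Lemma 2.1, if $a_n\ge2$, then $k$ has no nonzero digit below index $n-1$, and $\gamma_{n-1}\le1$. If $a_n=1$, then $k$ has none below index $n-2$, and $\gamma_{n-2}\le1$ and $\gamma_{n-1}\le a_n=1$. In both cases $\gamma_n,\gamma_{n+1}\le1$ and all higher digits vanish. So there are at most $16$ such $k$.

Suppose $y$ lies in $m$ of the intervals. For at least $m/2$ of them, the points $x_j$ lie weakly on the same side of $y$. The interval whose $x_j$ is farthest from $y$ contains all these points. Mapping it onto $(-R_n,R_n)$ produces at least $m/2$ indices $k$ as above. ∎

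## 3. A priori bounds

Let $J$ be compactly contained in an open interval $T$, and let $T^\pm$ be the components of $T\setminus J$. Put
$$\operatorname{Cr}(T,J)=\frac{|T||J|}{|T^-||T^+|}.$$
A diffeomorphism $g$ has *defect at most η* if $\operatorname{Cr}(gT,gJ)\ge e^{-\eta}\operatorname{Cr}(T,J)$ for all such pairs in its domain. Defects add under composition.

The map $x\mapsto x^\ell$ has negative Schwarzian derivative on $(0,\infty)$, so it has defect $0$ [dMvS, §IV.1]. By the mean value theorem, $F$ has defect at most $2B|T|$ on $T$. Hence, if $f^m$ is monotone on $T$, its defect there is at most
$$2B^2\sum_{i<m}|f^iT|. \tag{3.1}$$

The next lemma is the standard Koebe principle.

**Lemma 3.1.** Let $g:T=(u,v)\to(u',v')$ be an increasing diffeomorphism with defect at most η.

(a) For $x\in T$,
$$g'(x)\ge e^{-\eta}\,\frac{v-u}{(x-u)(v-x)}\cdot\frac{(g(x)-u')(v'-g(x))}{v'-u'} .$$

(b) Suppose both components of $gT\setminus gJ$ have length at least $\delta|gJ|$. Then the distortion of $g$ on $J$ and the ratios $|J|/|T^\pm|$ are bounded in terms of η and δ. The same holds for decreasing $g$.

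*Proof.* For (a), shrink $J$ to $x$ in the definition of defect.

For (b), take $x<y$ in $J$ and put $\Delta=(g(y)-g(x))/(y-x)$. Part (a) on $(u,y)$ and on $(x,v)$ gives $g'(x),g'(y)\ge e^{-\eta}\Delta\delta/(1+\delta)$. Letting the inner interval exhaust $(x,y)$ in the definition of defect gives $g'(x)g'(y)\le e^\eta\Delta^2$. These inequalities bound the distortion. Finally, $|J|/|T^\pm|\le\operatorname{Cr}(T,J)\le e^\eta(1+2\delta)/\delta^2$. ∎

By Lemma 2.4 and (3.1), $f^{q_n-j}$ has bounded defect on $T^n_j(R_n)$.

**Proposition 3.2.** There is $\lambda<1$ such that $r_n\le\lambda d_n$ for all large $n$.

*Proof. Step 1: $z_n\le\lambda_1d_{n-1}$ for some $\lambda_1<1$.*

We drop the superscript $n$. Let $J_j$ be a shortest piece of level $n$, and let $U_j$ be the concentric open interval of three times its length. Then $U_j$ contains no other piece of level $n$. Since $|J_j|\le2/q_n$, we have $U_j\subset(-1,1)$ for large $n$.

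Let $H\supset J_1$ be the maximal interval of monotonicity of $f^{j-1}$. Each endpoint of $f^{j-1}H$ is $\pm1$ or a point $x_i$ with $1\le i<j$. In the latter case, $f^{j-1}H$ contains $f^i[0,\delta]$ for small $\delta>0$. So $J_i$ starts at $x_i$ and extends towards $J_j$, and by disjointness it lies between $x_i$ and $J_j$. It follows that $U_j\subset f^{j-1}H$. Thus $U_j$ has diffeomorphic pullbacks $U_k\supset J_k$, $1\le k\le j$, and $0\notin U_k$ for $k<j$.

No $U_k$ contains a piece $J_m$ with $m\ne k$. Otherwise, iterate this inclusion until $k$ reaches $j$ or $m$ reaches $q_n$. We would find either another piece inside $U_j$, or $0\in J_{q_n}\subset U_{k'}$ with $k'<j$.

Consequently a point $y$ lies in at most three of the $U_k$: at most one each with $J_k$ to the left of $y$, to the right of $y$, or containing $y$. By (3.1) and Lemma 3.1(b), the right component of $U_1\setminus J_1$ has length $\gtrsim|J_1|$.

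The interval $[x_1,f(d_{n-1})]$ contains the piece $J_{1+q_{n-1}}=f(A_{n-1,1})$, so $f(d_{n-1})\notin U_1$. Since $J_1=[x_1,f(z_n)]$, we obtain $d_{n-1}^\ell-z_n^\ell\gtrsim z_n^\ell$. This proves Step 1. As $d_{n+1}\le r_n\le z_n$, it also gives
$$d_{n+1}\le\lambda_1d_{n-1}. \tag{3.2}$$

*Step 2: if $d_n/R_n$ is bounded away from $1$, then so is $r_n/d_n$.*

Let $y\in[0,\xi_n(R_n)]$ satisfy $G_n(y)=d_n$. Then $y<d_n$. For $a\ge2$ this holds because $G_n(d_n)=d_{n,2}>d_n$, and for $a=1$ it follows from (2.8). By Lemma 3.1(b), $\Phi_n$ has bounded distortion on $[0,y^\ell]$. Therefore, by (2.2) and (3.2),
$$\frac{d_n^\ell-r_n^\ell}{r_n^\ell}\ge\frac{y^\ell-r_n^\ell}{r_n^\ell}\asymp\frac{d_n-d_{n+2}}{d_n+d_{n+2}}\gtrsim1 .$$

*Step 3: the hypothesis of Step 2 holds for all large $n$.*

If $a_{n+1}\ge2$, then $d_n\le z_n\le\lambda_1R_n$. So Step 2 gives $r_n\le\lambda_2d_n$, with $\lambda_2<1$, for all large $n$ of this kind.

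If $a_{n+1}=1$ and $a_n\ge2$, the previous case at index $n-1$ gives $d_n=r_{n-1}\le\lambda_2d_{n-1}=\lambda_2R_n$.

If $a_{n+1}=a_n=1$, then (3.2) gives $d_n\le\lambda_1d_{n-2}=\lambda_1R_n$. ∎

## 4. The geometry of one level

From now on $n$ is large. Put
$$\hat r_n=r_{n-1}/\sqrt\lambda\le\sqrt\lambda\,R_n,\qquad\hat J^n_j=T^n_j(\hat r_n).$$
By Lemma 3.1(b),
$$f^{q_n-j}\text{ has bounded distortion on }\hat J^n_j. \tag{4.1}$$
By (2.4), both components of $\hat J^n_j\setminus J^n_j$ then have length $\asymp|J^n_j|$.

Also, $\Phi_n$ has bounded distortion on $[0,z_n^\ell]$, and its mean slope on $[0,r_n^\ell]$ is $(d_n+d_{n+2})/r_n^\ell$. Hence, for $0<x\le z_n$,
$$D_n:=|(f^{q_n-1})'(x_1)|\asymp\frac{d_n}{r_n^\ell},\qquad G_n'(x)\asymp\frac{d_nx^{\ell-1}}{r_n^\ell}\asymp\frac{G_n(x)+d_n}{x}. \tag{4.2}$$

**Lemma 4.1.**

(a) $b_{n,i}\asymp d_{n,i}$.

(b) $|A_{n,a}|\asymp r_nr_{n-1}/d_{n-1}$.

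(c) There is $\omega<1$ such that the children of any piece $J$ of large level have total length at most $\omega|J|$.

(d) $M_n:=\sum_j|J^n_j|\to0$.

*Proof.* (a) The interval $\hat J^{n+1}_{iq_n}$ does not contain $0$. Hence $b_{n,i}\gtrsim|A_{n,i}|=d_{n,i}-b_{n,i}$.

(b) By (a) and (4.2), $G_{n-1}'\asymp d_{n-1}/r_{n-1}$ on $A_{n,a}$. By (2.4) and (2.6), the image of $A_{n,a}$ has length $\asymp r_n$.

(c) By (2.6), $G_{n-1}[z_n,b_{n,a}]$ contains $[-b_{n-1,1},-r_n]$. Since $r_n\le\lambda r_{n-1}\le\lambda b_{n-1,1}$, this interval has length $\gtrsim d_{n-1}$ by (a). As $G_{n-1}'\lesssim d_{n-1}/r_{n-1}$ on $[0,r_{n-1}]$, we get $b_{n,a}-z_n\gtrsim r_{n-1}$.

The images (2.7) of the children avoid $\{z_n<|y|<b_{n,a}\}$, and one component of this set lies in $J^n_{q_n}$. Now apply (4.1).

(d) Fix a large $n_0$. The descendants of the members of $\mathcal C_{n_0}$ in generation $g$ have total length at most $4\omega^g$. A piece of level $n$ belongs to a generation $g\ge(n-n_0-1)/2$. Sum over these $g$. ∎

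We next need a derivative estimate with no unspecified constant. For $\hat r_n\le R\le d_{n-2}$, put
$$\eta_n(R)=2B^2\sum_{j=0}^{q_n-1}\big|f^j[0,\xi_n(R)]\big| .$$
This bounds the defect of $\Phi_n:(0,\xi_n(R)^\ell)\to(-d_n,R)$. Lemma 3.1(a) and (2.8) give, for $0<x\le z_n$ and $v=G_n(x)$,
$$xG_n'(x)\ge e^{-\eta_n(R)}\,\frac{\ell}{1-(x/r_{n-1})^\ell}\cdot\frac{(v+d_n)(R-v)}{R+d_n}. \tag{4.3}$$

We have $1-u^\ell<\ell(1-u)$ for $0\le u<1$. By compactness in $(u,\ell)$, there is $\kappa>1$ such that
$$\frac{\ell}{1-u^\ell}\ge\frac{\kappa^2}{1-\sqrt\lambda\,u}\quad(0\le u<1),\qquad\frac{\ell}{1-u^\ell}\ge\frac{\kappa^2}{1-u}\quad(0\le u\le\lambda). \tag{4.4}$$
Take $u=x/r_{n-1}$, and note that $x/R\le\sqrt\lambda\,u$. If $e^{\eta_n(R)}\le\kappa$, then (4.3) and the first inequality in (4.4) yield
$$G_n'(x)\ge\kappa\,\frac{R-v}{R-x}\cdot\frac{R(v+d_n)}{x(R+d_n)}\ge\kappa\,\frac{R-v}{R-x}\,\max\Big\{\frac vx,\ \frac{v+d_n}{x+d_n}\Big\}. \tag{4.5}$$
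The last step uses only $v\le R$ and $x\le R$.

For fixed $n$, define $W_0=[0,r_{n-1}]$ and $W_m=(G_n|_{[0,z_n]})^{-1}W_{m-1}$ for $1\le m<a$. These intervals are nested, because $W_1\subset W_0$. The map $G_n^m:W_m\to W_0$ is a diffeomorphism, and $A_{n,i}\subset W_{a-i}$.

**Lemma 4.2.** We have $(G_n^m)'\gtrsim\kappa^m$ on $W_m$. In particular,
$$|W_m|\lesssim\kappa^{-m}r_{n-1},\qquad|A_{n,i}|\lesssim|A_{n,a}| .$$

*Proof.* Take $R=\hat r_n$. Then $\eta_n(R)\lesssim r_{n-1}+M_n\to0$, so (4.5) applies. Multiplying it along the orbit of $x\in W_m$, with $y=G_n^m(x)\in W_0$, gives
$$(G_n^m)'(x)\ge\kappa^m\,\frac{R-y}{R-x}\cdot\frac{y+d_n}{x+d_n}.$$
The first quotient is at least $1-\sqrt\lambda$. The second is at least $1/2$ if $x\le d_n$. If $x\ge d_n$, it is at least $1$, because (2.2) and (2.3) give $G_n(t)\ge t$ on $[d_n,z_n]$. ∎

We can now control the defect on the whole range $R=d_{n-2}$, even though the corresponding intervals may overlap about $a_n$ times.

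**Lemma 4.3.** $\eta_n(d_{n-2})\to0$.

*Proof.* We estimate $\eta_{n+1}(d_{n-1})$. Let $E_0=[0,\xi_{n+1}(d_{n-1})]\subset[0,r_n]$, and put $E_i=(f^{iq_n}E_0)^*$ for $1\le i\le a$.

Since $f^{q_{n+1}}$ is monotone on $E_0$, none of the intervals $f^{iq_n}E_0$ has $0$ in its interior. As in (2.5), it follows that $E_1=-G_nE_0$, that $E_{i+1}=G_nE_i$ for $1\le i<a$, and that $E_i$ has right endpoint $d_{n,i}$ for $i\ge1$. Hence $E_i\subset W_{a-i}$ for $i\ge1$.

For $0\le i<a$ and $1\le j\le q_n$ we have $f^jE_i\subset J^n_j$. By (4.1) and Lemma 4.2,
$$\frac{|f^jE_i|}{|J^n_j|}\asymp\frac{|E_{i+1}|}{r_{n-1}}\lesssim\kappa^{-(a-i-1)} .$$
For $1\le j\le q_{n-1}$ we have $f^jE_a\subset J^{n-1}_j$. Summing gives $\eta_{n+1}(d_{n-1})\lesssim r_n+M_n+M_{n-1}\to0$. ∎

## 5. Proof of Theorem D

Put $Q_n=D_nd_{n-1}$. By (4.2), $Q_n\asymp d_{n-1}d_n/r_n^\ell$. The chain rule along the critical orbit gives
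$$\frac{Q_{n+1}}{Q_n}=\frac{d_n}{d_{n-1}}\;G_{n-1}'(r_{n-1})\prod_{i=1}^{a-1}G_n'(d_{n,i}). \tag{5.1}$$

**Upper bound.** By (4.2), $G_n'(d_{n,i})\lesssim d_{n,i+1}/d_{n,i}$ and $G_{n-1}'(r_{n-1})\lesssim d_{n-1}/r_{n-1}$. Hence $Q_{n+1}\le C^{a_{n+1}}Q_n$.

**Lower bound.** Put $\pi_n=d_n/d_{n-2}$ and $\mu=r_{n-1}/r_{n-2}$. Both are at most $\lambda$.

By Lemma 4.3, we may use (4.5) with $R=d_{n-2}$. Choosing the term $v/x$ and telescoping, we get
$$\prod_{i=1}^{a-1}G_n'(d_{n,i})\ge\kappa^{a-1}\,\frac{r_{n-1}}{d_n}\cdot\frac{d_{n-2}-r_{n-1}}{d_{n-2}-d_n}\ge\kappa^{a-1}\,\frac{r_{n-1}}{d_n}\cdot\frac{1-\mu}{1-\pi_n}. \tag{5.2}$$
The second inequality uses $d_{n-2}>r_{n-2}$. The estimate also holds for $a=1$, when the product is empty and $d_n=r_{n-1}$.

Next apply (4.3) to $G_{n-1}$, with $x=r_{n-1}$, $v=d_{n+1}$ and $R=d_{n-3}$. By Lemma 4.3 and the second inequality in (4.4),
$$\begin{aligned}
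G_{n-1}'(r_{n-1})&\ge\frac{\kappa}{1-\mu}\cdot\frac{d_{n-1}}{r_{n-1}}\cdot\frac{(1+\pi_{n+1})(1-\pi_{n+1}\pi_{n-1})}{1+\pi_{n-1}}\\
&\ge\frac{\kappa}{1-\mu}\cdot\frac{d_{n-1}}{r_{n-1}}\cdot\frac{1-\pi_{n+1}^2}{1+\pi_{n-1}} .
\end{aligned}\tag{5.3}$$

Insert (5.2) and (5.3) into (5.1). The factors $1-\mu$ cancel, leaving
$$\frac{Q_{n+1}}{Q_n}\ge\kappa^{a}\,\frac{1-\pi_{n+1}^2}{(1-\pi_n)(1+\pi_{n-1})}=\kappa^a\,\frac{w_{n+1}}{w_n},\qquad w_n:=(1-\pi_n^2)(1+\pi_{n-1}).$$
Thus, for all large $n$,
$$\frac{Q_{n+1}}{w_{n+1}}\ge\kappa^{a_{n+1}}\,\frac{Q_n}{w_n}.$$
Since $w_n\asymp1$ and $s_n\to\infty$, the two bounds give $\log Q_n\asymp s_n$ for large $n$. This proves Theorem D. ∎

Put $\rho_n=\log(1/r_n)$, an increasing sequence. Since $r_n<d_n\le r_{n-1}$, Theorem D implies, for large $n$,
$$\rho_{n-1}+\rho_{n-2}+cs_n\le\ell\rho_n\le\rho_n+\rho_{n-1}+Cs_n. \tag{5.4}$$
In particular $s_n\lesssim\rho_n$. The transition at $\ell=2$ comes from (5.4).

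## 6. Covering numbers and dimensions

**Lemma 6.1.** There are $\alpha,\beta>0$ such that $r_n^\beta\le|J^n_j|\le r_{n-1}^\alpha$ for all large $n$ and all $j$.

*Proof.* Let $J$ be a piece of level $n$. By (2.4), (2.7) and (4.1), its children satisfy
$$\frac{|P_0|}{|J|}\asymp\frac{r_{n+1}}{r_{n-1}},\qquad\frac{|P_i|}{|J|}\asymp\frac{|A_{n,i}|}{r_{n-1}}\quad(i\ge1).$$

*Upper bound.* Lemmas 4.1(b) and 4.2 give $|A_{n,i}|\lesssim r_n$. Together with Lemma 4.1(c), this shows that a child $P$ of level $n'$ satisfies
$$\frac{|P|}{|J|}\le\min\Big\{\omega,\ C\frac{r_{n'-1}}{r_{n-1}}\Big\}\le\Big(\frac{r_{n'-1}}{r_{n-1}}\Big)^{2\alpha},$$
where $\alpha\in(0,1/2)$ is chosen so that $\omega^{1-2\alpha}C^{2\alpha}\le1$. Multiply along the line of ancestors back to a fixed $\mathcal C_{n_0}$. This bounds $|J^n_j|$ by $r_{n-1}^{2\alpha}$ times a constant depending on $f$, and hence by $r_{n-1}^\alpha$ for large $n$.

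*Lower bound.* By (4.2) and Lemma 4.1(a), $|A_{n,i+1}|/d_{n,i+1}\lesssim|A_{n,i}|/d_{n,i}$. With Lemma 4.1(b), this gives for $i\ge1$
$$\frac{|P_i|}{|J|}\ge C^{-a}\,\frac{d_n}{r_{n-1}}\cdot\frac{r_n}{d_{n-1}}\ge t_n:=C^{-a_{n+1}}\Big(\frac{r_n}{r_{n-2}}\Big)^2 .$$
If $C>1$ is large enough, then also $|P_0|/|J|\ge t_{n+1}$. So a child of level $n'$ has relative length at least $t_{n'-1}$.

The levels along a line of ancestors are distinct, and each $t_k<1$. Hence, up to a positive constant depending on $f$, the length $|J^n_j|$ is at least
$$\prod_{k=n_0}^{n-1}t_k\ge C^{-s_n}r_n^4 .$$
Since $s_n\lesssim\rho_n$, the claim follows. ∎

The next lemma says that each further level costs only a logarithmic factor, however large its partial quotient is.

**Lemma 6.2.** Let $n$ be large, $p\ge1$ and $r_{n+p-1}^\alpha\le\varepsilon<1/e$. Then
$$N(\varepsilon)\le2q_n\big(C\log(1/\varepsilon)\big)^p .$$

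*Proof.* Consider a piece of level $k\ge n$, and an integer $m\ge1$. By (2.7), its children $P_i$ with $2\le i\le a_{k+1}-m$, if there are any, are mapped into $-\sigma_kW_m\subset J^k_{q_k}$. Here $W_m$ is taken at level $k$. By (4.1) and Lemma 4.2, these children lie in one interval of length $\lesssim\kappa^{-m}$. Choose $m\asymp\log(1/\varepsilon)$ so that this length is at most $\varepsilon$. There are at most $m+2$ other children.

Pass from $\mathcal C_n$ to $\mathcal C_{n+p}$ in $p$ steps. At each step, group children as above, and do not subdivide the grouped ones again. Each step multiplies the number of intervals by at most $m+3$. The final intervals cover all members of $\mathcal C_{n+p}$, and hence cover $K$. By Lemma 6.1, they all have length at most $\varepsilon$. ∎

### Proof of Theorem A

**Upper bounds.** Fix $p$ and put $S_p=\sum_{i=0}^p(2/\ell)^i$. By (5.4), $\rho_k\ge(2/\ell)\rho_{k-2}+cs_k$ for large $k$. Iterating gives $\rho_{n+2p}\ge cS_ps_n$ for large $n$.

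Put $\varepsilon_n=\exp(-\alpha cS_ps_n)$, so that $\varepsilon_n\ge r_{n+2p}^\alpha$. For $\varepsilon_{n+1}\le\varepsilon\le\varepsilon_n$, apply Lemma 6.2 with $2p+2$ in place of $p$:
$$\frac{\log N(\varepsilon)}{\log(1/\varepsilon)}\le\frac1{\alpha cS_p}\cdot\frac{\log q_n}{s_n}+o(1)\qquad(n\to\infty).$$
Therefore
$$\underline{\dim}_{\rm box}K\le\frac{\underline h(\theta)}{\alpha cS_p},\qquad\overline{\dim}_{\rm box}K\le\frac{\overline h(\theta)}{\alpha cS_p}.$$
We have $\overline h(\theta)\le1$, because $q_n\le\prod_{k\le n}(1+a_k)$. As $p\to\infty$, $1/S_p$ tends to $(\ell-2)_+/\ell$. This proves the upper bounds. The middle inequalities in Theorem A hold for every bounded set.

**Lower bounds.** We may assume $\ell>2$. By (5.4), $\rho_n\le Cs_n/(\ell-2)$. Put $\Lambda=\beta C/(\ell-2)$ and $\delta_n=\exp(-\Lambda s_{n+1})$. By Lemma 6.1, every member of $\mathcal C_n$ has length at least $\delta_n$.

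The family $\mathcal C_n$ is the union of two families of disjoint intervals. So an open interval $U$ with $|U|\le\delta_n$ meets at most four of its members.

Let ν be a weak limit point of the measures $\frac1m\sum_{k=1}^m\delta_{x_k}$. It is a probability measure on $K$. By Lemma 2.2, $\nu(U)\le4/q_n$ for every $U$ as above. If $U$ is centred at a point of $K$ and $\delta_{n+1}<|U|\le\delta_n$, then
$$\frac{\log\nu(U)}{\log|U|}\ge\frac{\log q_n-\log4}{\Lambda s_{n+2}}=\frac{\log q_{n+2}}{\Lambda s_{n+2}}-o(1),$$
because $\log(q_{n+2}/q_n)\le2\log(1+s_{n+2})$.

Thus at every point of $K$, the lower local dimension of ν is at least $\underline h(\theta)/\Lambda$ and the upper local dimension is at least $\overline h(\theta)/\Lambda$. On a set of positive measure, uniform lower bounds for these two local dimensions are lower bounds for the Hausdorff and packing dimensions respectively [F, Proposition 2.3]. ∎

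### Proof of Corollary B

Part 1 is immediate from Theorem A. The numbers $q_n$ grow at least as fast as the Fibonacci numbers, and $\log q_n\le n\log(1+s_n/n)$ by concavity. So for $n\ge2$,
$$c\,\frac n{s_n}\le\frac{\log q_n}{s_n}\le\frac n{s_n}\log\Big(1+\frac{s_n}n\Big).$$
Hence $\underline h(\theta)=0$ exactly when $s_n/n$ is unbounded, and $\overline h(\theta)=0$ exactly when $s_n/n\to\infty$. The latter holds for almost every θ by the ergodic theorem, since $a_1$ has infinite integral with respect to the Gauss measure. ∎

### Proof of Theorem C

Let $L=\log(1/\varepsilon)$, and let $n$ be the largest index with $\alpha\rho_n\le L$. Then $\varepsilon>r_{n+1}^\alpha$, so Lemma 6.2 with $p=2$ gives
$$\log N(\varepsilon)\le\log q_n+O(\log L).$$

**The case $\ell=2$.** Summing each of the inequalities (5.4) gives, for large $n$,
$$\rho_n\asymp\sum_{k\le n}s_k=\sum_{j=1}^nj\,a_{n+1-j}. \tag{6.1}$$
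This sum is therefore $\lesssim L$, and so $n\lesssim\sqrt L$. Using $\log(1+t)\le3t^{1/3}$ and Hölder's inequality,
$$\log q_n\le3\sum_{j=1}^na_{n+1-j}^{1/3}\le3\Big(\sum_{j=1}^nj\,a_{n+1-j}\Big)^{1/3}\Big(\sum_{j=1}^nj^{-1/2}\Big)^{2/3}\lesssim L^{1/3}n^{1/3}\lesssim\sqrt L .$$

**The case $\ell<2$.** By (5.4), $\rho_k\ge(2/\ell)\rho_{k-2}$ for large $k$, so $n\le C(\ell)\log L$ for small $\varepsilon$. Also $s_n\lesssim\rho_n\lesssim L$. Hence
$$\log q_n\le n\log(1+s_n)\le C(B,\ell)(\log L)^2 .$$

**Sharpness.** Here constants may also depend on θ and $f$. Let $m$ be the largest index with $\beta\rho_m<L$. By Lemmas 2.1(d) and 6.1, the left endpoints of the pieces of level $m$ are $q_m$ points of $K$ at mutual distances greater than $\varepsilon$. So $N(\varepsilon)\ge q_m$, while $\beta\rho_{m+1}\ge L$.

If $\ell=2$ and θ has bounded type, then (6.1) gives $\rho_{m+1}=O(m^2)$. Thus $\log q_m\ge cm\ge c'\sqrt L$.

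If $\ell<2$ and $a_n=2^n$ for $n\ge4$, then $(\ell-1)\rho_k\le\rho_{k-1}+Cs_k$ shows that $\rho_k$ grows at most exponentially. Thus $m\ge c\log L$, and $\log q_m\ge c'm^2\ge c''(\log L)^2$. ∎
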